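\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\begin{document}

\title{A short derivation of the reliability function\\ for streaming with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Kostina showed that a source whose symbols reach the encoder progressively, but fast enough, has the same reliability function over a discrete memoryless channel (DMC) with feedback as a source known in advance. We give a short proof of their theorem from textbook tools. For achievability, the encoder compresses the arriving symbols into a buffer and sends its contents in a bounded number of ordinary channel codewords. One confirmation and at most one retransmission follow. No posterior matching is needed. For the converse, we follow the posterior $\rho$ of the true source sequence. On average, one channel use raises $\log\rho$ by at most the capacity $C$ and lowers $\log(1-\rho)$ by at most Burnashev's constant $C_1$. Fano's and Jensen's inequalities then complete the proof. The argument covers every source and channel in the original theorem, under a weaker condition on the symbol arriving rate. For information stable sources with entropy rate $H$, it also shows that the critical symbol arriving rate is $\frac{C}{H}$.
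\end{abstract}

\section{Introduction}\label{Sec_intro}
This paper revisits variable-length joint source-channel coding (JSCC) of a streaming source over a DMC with noiseless feedback. The symbols of such a source reach the encoder while the transmission is under way. An encoder that waits for all $k$ of them may leave the channel idle for a time proportional to $k$, which lowers its error exponent. Guo and Kostina \cite[Theorem~1]{GK} proved that this loss is avoidable if the symbols arrive fast enough. How much machinery does that result require? We show that a prefix code, a block channel code, and a few standard inequalities suffice.

The reliability function for equiprobable messages known in advance is due to Burnashev \cite{Burnashev}. Yamamoto and Itoh \cite{YI} attained it by alternating a communication phase, which produces a tentative estimate, with a confirmation phase, which accepts or rejects it. Variants with a bounded number of phases were studied by Lalitha and Javidi \cite{LJ} and by Yavas and Tan \cite{YT}. Naghshvar et al.\ \cite{NJW} attained it with the one-phase MaxEJS code, which maximizes the extrinsic Jensen--Shannon (EJS) divergence, i.e., the drift of the average posterior log-odds.

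Burnashev's converse patches together two submartingales built from the posterior entropy. The simplest earlier converse that we know of is that of Berlin et al.\ \cite{Berlin}. They split the transmission at the first time the decoder becomes confident, and they bound the first part by Fano's inequality. For the second part, they partition the messages into two sets of non-negligible posterior probability and prove a lower bound on the error of sequential binary hypothesis tests with feedback. Recently, Yavas \cite{Yavas} obtained a tight second-order converse for equiprobable messages. It combines R\'enyi entropy estimates with a posterior potential whose drift is the EJS divergence minus the mutual information.

In JSCC, Truong and Tan \cite{TT} showed that separate source and channel codes, placed inside the Yamamoto--Itoh scheme, attain the optimal exponent for a fully accessible memoryless source. Guo and Kostina \cite{GK} treated streaming sources with memory, and we know of no other proof of their theorem. At each channel use of the symbol arriving period, their encoder partitions the possible source sequences according to the decoder's belief and randomizes the index of the true group. A directed information estimate shows that the randomization costs little. The MaxEJS code, with its analysis extended to non-uniform priors, finishes the transmission. Their converse adapts \cite{Berlin} to non-uniform priors.

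In this paper, we simplify both halves of that proof. Our achievability proof rests on one observation: if the source produces information faster than the channel code carries it, then a buffer of compressed bits is unlikely to run dry. We divide time into slots of length proportional to $k$. Only a bounded number of slots is then used, so a union bound controls both the buffer and the channel errors. This replaces the partitioning, the randomization, the directed information estimate, and the MaxEJS analysis. The components of the code are known. Buffering the output of a prefix code is classical, see Jelinek \cite{Jelinek}. The confirmation phase is from \cite{YI}, its use with a separate source code is from \cite{TT}, and stopping after a second communication phase is as in \cite{LJ}, \cite{YT}.

Our converse keeps the splitting time and the first half of the argument in \cite{Berlin}. It replaces the second half, including the message partition and the hypothesis testing bound, by applying Jensen's inequality to $-\log(1-\rho)$, where $\rho$ is the posterior of the true source sequence. The drift of this quantity is the one that appears in \cite{Yavas}, and its computation goes back to \cite{NJW}. The argument is the same for all priors and for randomized encoders.

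Section~\ref{Sec_problem} sets up the problem, Section~\ref{Sec_code} describes the code, and Section~\ref{Sec_reliability} states the theorem and a consequence for slowly arriving sources. Appendices~\ref{pf_converse} and~\ref{pf_achieve} contain the complete proof of the theorem. Appendix~\ref{pf_slow} proves the consequence.

\textit{Notation:} Logarithms without a subscript are natural. We write $[q]\triangleq\{1,\dots,q\}$ and $x^n\triangleq(x_1,\dots,x_n)$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$ with all other parameters fixed.

\section{Problem statement}\label{Sec_problem}
We use the model of \cite{GK}.

\begin{definition}[Discrete streaming source (DSS)]\label{def_dss}
A DSS is a random sequence $S_1,S_2,\dots\in[q]$ together with deterministic integer times $1=t_1\leq t_2\leq\dots$. The encoder learns $S_n$ at time $t_n$. The law of the sequence and the times are known at both ends.
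\end{definition}

By time $t$, the encoder holds $N(t)\triangleq\sup\{n\colon t_n\leq t\}$ symbols. We assume that the entropy rate and the symbol arriving rate,
\begin{align}
 H\triangleq\lim_{n\to\infty}\frac{H(S^n)}{n},\qquad f\triangleq\lim_{n\to\infty}\frac{n}{t_n}\in[0,\infty],
\end{align}
both exist, and that $H>0$. The information in the first $n$ symbols is the random variable
\begin{align}
 \imath_n\triangleq\log\frac{1}{P_{S^n}(S^n)},\qquad \imath_0\triangleq 0.
\end{align}

The channel is a DMC $P_{Y|X}$ with finite alphabets. It is \emph{non-degenerate} if $p_{\min}\triangleq\min_{x,y}P_{Y|X}(y|x)>0$. We put
\begin{align}\label{CC1}
 C\triangleq\max_{P_X}I(X;Y),\qquad C_1\triangleq\max_{x,x'}D(P_{Y|X=x}\|P_{Y|X=x'}).
\end{align}
We assume $C>0$, since Theorem~\ref{thm_main} below is vacuous otherwise. Then $0<C_1<\infty$ for a non-degenerate DMC.

\begin{definition}[Code with instantaneous encoding]\label{def_code}
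A $(k,R,\epsilon)$ code forms each input $X_t$, $t\geq 1$, from $S^{N(t)}$, the past outputs $Y^{t-1}$, and possibly private randomness independent of the source. At a stopping time $\eta_k$ of the output sequence, the decoder forms an estimate $\hat S^k$ from $Y^{\eta_k}$. The code must satisfy
\begin{align}
 \mathbb E[\eta_k]\leq\frac{k}{R},\qquad \mathbb P[\hat S^k\neq S^k]\leq\epsilon.
\end{align}
\end{definition}

Let $\epsilon^*(k,R)$ be the infimum of the $\epsilon$ for which a $(k,R,\epsilon)$ code exists. The JSCC reliability function for streaming is
\begin{align}\label{def_E}
 E(R)\triangleq\lim_{k\to\infty}\frac{R}{k}\log\frac{1}{\epsilon^*(k,R)}.
\end{align}

\section{Three-phase code}\label{Sec_code}
The code has two textbook building blocks. The first is the Shannon code, a binary prefix code that gives an outcome of probability $p>0$ a word of length $\lceil\log_2\frac1p\rceil$ \cite[Ch.~5]{CT}. A sure outcome gets the empty word. The second is the coding theorem for fixed-length codes without feedback.

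\begin{fact}[{\cite[Sec.~5.6]{Gallager}}]\label{fact_block}
For every $r\in(0,C)$ there is an $a>0$ such that, for all large $n$, some block code of length $n$ has at least $e^{nr}$ codewords and maximal error probability at most $e^{-an}$.
\end{fact}

Let $f>0$. Fix parameters $r\in(0,C)$, $\delta\in(0,C_1)$ and $\lambda>0$, take $a$ from Fact~\ref{fact_block}, and let $k$ be large. We set
\begin{align}\label{params}
 L\triangleq\lceil\delta k\rceil,\qquad
 b\triangleq\left\lfloor\frac{Lr}{\log2}\right\rfloor,\qquad
 m\triangleq\left\lceil\frac{t_k}{L}\right\rceil,\qquad
 J\triangleq\left\lceil\frac{2k\log_2q+m}{b}\right\rceil.
\end{align}
A slot consists of $L$ channel uses and carries a packet of $b$ bits. The sequence $S^k$ arrives within $m$ slots, and at most $J$ packets will be sent. Since $t_k=O(k)$, both $m$ and $J$ stay bounded as $k\to\infty$. We write $k_j\triangleq\min\{N(jL),k\}$ and $k_0\triangleq0$, so that $k_m=k$.

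\emph{Algorithm:} The encoder fills a buffer as in step (i), while the channel is used as in steps (ii)--(iv).

(i) \emph{Compression:} At time $jL$, $j=1,\dots,m$, the encoder appends to the buffer the Shannon codeword of the segment $(S_{k_{j-1}+1},\dots,S_{k_j})$ under its conditional law given $S^{k_{j-1}}$. This word has $\lceil(\imath_{k_j}-\imath_{k_{j-1}})/\log 2\rceil$ bits. Hence the number $\ell_j$ of bits written by time $jL$, with $\ell_0\triangleq 0$, satisfies
\begin{align}\label{lengths}
 \frac{\imath_{k_j}}{\log2}\leq\ell_j\leq\frac{\imath_{k_j}}{\log2}+j.
\end{align}
We call the final string of $\ell_m$ bits the \emph{description} of $S^k$. The descriptions form a prefix code, because at the first segment where two sequences differ, they receive distinct words of the same prefix code.

(ii) \emph{Communication phase:} The first slot is idle, i.e., a fixed input is sent. Packet $j$ consists of bits $(j-1)b+1,\dots,jb$ of the buffer as it stands at time $jL$, with zeros in place of missing bits. It is sent in slot $j+1$ using the length-$L$ code of Fact~\ref{fact_block}. The phase ends as soon as the string of decoded packets begins with a complete description, and the described sequence is the tentative estimate $\tilde S^k$. If this has not happened after $J$ packets, the phase ends with a fixed value of $\tilde S^k$. We denote the ending time by $T\leq(J+1)L$. The encoder knows $T$ and $\tilde S^k$ from the feedback.

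(iii) \emph{Confirmation phase:} Let the pair $(x_{\mathrm A},x_{\mathrm N})$ attain $C_1$ in \eqref{CC1}. For $\lceil\lambda k\rceil$ channel uses, the encoder sends $x_{\mathrm A}$ if $T\geq t_k$ and $\tilde S^k=S^k$, and sends $x_{\mathrm N}$ otherwise. The decoder accepts $\tilde S^k$ and stops if
\begin{align}\label{test}
 \sum_{t=T+1}^{T+\lceil\lambda k\rceil}\log\frac{P_{Y|X}(Y_t|x_{\mathrm A})}{P_{Y|X}(Y_t|x_{\mathrm N})}\geq\lceil\lambda k\rceil(C_1-\delta).
\end{align}

(iv) \emph{Retransmission phase:} If \eqref{test} fails, the encoder waits until time $t_k$ if necessary. It then sends $S^k$ uncompressed using the code of Fact~\ref{fact_block} with length $\lceil Ak\rceil$, where
\begin{align}\label{def_A}
 A\triangleq\max\left\{\frac{\log q}{r},\frac{\lambda C_1}{a}\right\}.
\end{align}
That code has at least $q^k$ codewords and maximal error probability at most $e^{-\lambda kC_1}$. The decoder outputs the decoded sequence and stops.

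Every input depends only on past outputs and on symbols that have already arrived. Thus steps (i)--(iv) define a deterministic code in the sense of Definition~\ref{def_code}.

\section{JSCC reliability function}\label{Sec_reliability}
We now state the theorem of Guo and Kostina, with a relaxed condition on $f$.

\begin{theorem}\label{thm_main}
Consider a non-degenerate DMC and a DSS with entropy rate $H>0$. Suppose that either $f=\infty$, or there is an $\underline H\in(0,\infty)$ such that
\begin{itemize}
 \item[$(\mathrm a)$] $\mathbb P[\imath_n\geq n\underline H]\to1$ as $n\to\infty$;
 \item[$(\mathrm b)$] $f\underline H\geq C$.
\end{itemize}
Then the limit in \eqref{def_E} exists, and
\begin{align}\label{main}
 E(R)=C_1\left(1-\frac{H}{C}R\right),\qquad 0<R<\frac{C}{H}.
\end{align}
\end{theorem}
\begin{proof}[Proof sketch]
Appendix~\ref{pf_converse} proves the converse. A reliable code needs about $\frac{kH}{C}$ channel uses on average to bring the decoder's conditional error probability down to $\frac1k$. It needs about $\frac{1}{C_1}\log\frac1\epsilon$ more to reach error probability $\epsilon$.

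Appendix~\ref{pf_achieve} proves achievability using the code in Section~\ref{Sec_code}. Assumptions $(\mathrm a)$--$(\mathrm b)$ keep the buffer ahead of the channel, so the communication phase succeeds with probability tending to $1$ and takes about $\frac{kH}{r}$ channel uses on average. The retransmission is then too rare to affect the rate. The remaining time goes to the confirmation phase, which gains nearly $C_1$ in the exponent per channel use.
\end{proof}

Theorem~\ref{thm_main} contains \cite[Theorem~1]{GK}. That theorem has the same conclusion and the same hypotheses, except that in place of $(\mathrm b)$ it requires
\begin{align}\label{GK_b}
 f\underline H>H(P_Y^*)-\log\frac{1}{p_{\max}},
\end{align}
where $P_Y^*$ is the capacity-achieving output distribution and $p_{\max}\triangleq\max_{x,y}P_{Y|X}(y|x)$. Since $H(Y|X)\geq\log\frac{1}{p_{\max}}$, the right side of \eqref{GK_b} is at least $C$, so \eqref{GK_b} implies $(\mathrm b)$. As in \cite{GK}, the source need not be stationary, ergodic, or information stable.

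Guo and Kostina \cite[Sec.~IV]{GK} asked whether there is a critical symbol arriving rate above which \eqref{main} holds and below which it fails. For information stable sources, our proof answers this question with little extra work.

\begin{remark}\label{rmk_slow}
Consider a non-degenerate DMC and a DSS with $0<f<\infty$ such that $\frac{\imath_n}{n}\to H$ in probability. Then, for all $R>0$,
\begin{align}\label{slow}
 E(R)=C_1\max\left\{0,\;1-R\max\left\{\frac HC,\frac1f\right\}\right\}.
\end{align}
In particular, \eqref{main} holds if and only if $f\geq\frac CH$.
\end{remark}
\begin{proof}[Proof sketch]
The same code works with $r$ just below $\min\{C,fH\}$. In the converse, the decoder is unlikely to become confident before nearly all symbols have arrived. Appendix~\ref{pf_slow} gives the details.
\end{proof}

\section{Conclusion}
We have derived the JSCC reliability function for streaming from the ordinary source and channel coding theorems and two one-step bounds on the posterior of the true source sequence. The proof explains why streaming costs nothing in the exponent: after a short initial wait, a source that outpaces the channel keeps it supplied with compressed bits. Our code is designed for the limit $k\to\infty$, and we make no claim that it matches the short-blocklength performance or the anytime behavior of the codes in \cite{GK}. We have not determined $E(R)$ for slowly arriving sources that are not information stable.

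\appendices

\section{Converse proof of Theorem~\ref{thm_main}}\label{pf_converse}
Fix a $(k,R,\epsilon)$ code. For $s$ in the support of $S^k$ and $t\geq 0$, define
\begin{align}
 \rho_s(t)&\triangleq\mathbb P[S^k=s|Y^t], & P_e(t)&\triangleq1-\max_s\rho_s(t),\\
 U_t&\triangleq\log\rho_{S^k}(t), & V_t&\triangleq-\log\left(1-\rho_{S^k}(t)\right).
\end{align}
No decoder beats the maximum a posteriori (MAP) decoder, so $\mathbb E[P_e(\eta_k)]\leq\epsilon$. We take $k$ so large that $H(S^k)>\log(2q)$. Fano's inequality $H(S^k)\leq\log2+P_e(0)\,k\log q$ then gives $P_e(0)>\frac1k$.

Lemma~\ref{lemma_step} limits what a single channel use can accomplish.

\begin{lemma}\label{lemma_step}
The increments of $U_t$ and $V_t$ are at most $\log\frac{1}{p_{\min}}$ in absolute value, and
\begin{align}
 P_e(t+1)&\geq p_{\min}P_e(t),\label{step_P}\\
 \mathbb E[U_{t+1}-U_t|Y^t]&\leq C,\label{step_U}\\
 \mathbb E[V_{t+1}-V_t|Y^t]&\leq C_1.\label{step_V}
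\end{align}
\end{lemma}
\begin{proof}
Condition on $Y^t=y^t$. Let $Q$ be the law of $Y_{t+1}$, and let $Q_s$ and $\bar Q_s$ be its laws given also $S^k=s$ and $S^k\neq s$, respectively. For any encoder, these laws are mixtures of the distributions $P_{Y|X=x}$, so their entries lie in $[p_{\min},1]$. By Bayes' rule,
\begin{align}\label{Bayes}
 \frac{\rho_s(t+1)}{\rho_s(t)}=\frac{Q_s(Y_{t+1})}{Q(Y_{t+1})},\qquad
 \frac{1-\rho_s(t+1)}{1-\rho_s(t)}=\frac{\bar Q_s(Y_{t+1})}{Q(Y_{t+1})}.
\end{align}
Both ratios lie in $[p_{\min},1/p_{\min}]$. By induction, $0<\rho_s(t)<1$ for all $t$, so all of these quantities are well defined. The bound on the increments and \eqref{step_P} follow as well.

By \eqref{Bayes}, the left side of \eqref{step_U} equals $I(S^k;Y_{t+1}|Y^t=y^t)$. By data processing, this is at most $I(X_{t+1};Y_{t+1}|Y^t=y^t)\leq C$. The left side of \eqref{step_V} equals
\begin{align}
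 \sum_s\rho_s(t)\left(D(Q_s\|\bar Q_s)-D(Q_s\|Q)\right),
\end{align}
which is at most $C_1$ because $D(Q_s\|Q)\geq0$ and, by joint convexity, $D(Q_s\|\bar Q_s)\leq C_1$.
\end{proof}

As in \cite{Berlin}, we split the transmission at the stopping time
\begin{align}\label{def_tau}
 \tau\triangleq\min\left\{t\geq0\colon P_e(t)\leq\tfrac1k\text{ or }t=\eta_k\right\}.
\end{align}
It satisfies
\begin{align}\label{sandwich}
 \frac{p_{\min}}{k}\leq P_e(\tau)\leq\frac1k+P_e(\eta_k).
\end{align}
The upper bound is immediate from \eqref{def_tau}. The lower bound follows from $P_e(0)>\frac1k$ if $\tau=0$, and from $P_e(\tau-1)>\frac1k$ and \eqref{step_P} otherwise.

The events $\{t<\tau\}$ and $\{\tau\leq t<\eta_k\}$ are determined by $Y^t$. We multiply \eqref{step_U} and \eqref{step_V} by their respective indicators, take expectations, and sum over $t$. Fubini's theorem applies because the increments are bounded and $\mathbb E[\eta_k]<\infty$. We obtain
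\begin{align}\label{summed}
 C\,\mathbb E[\tau]\geq\mathbb E[U_\tau-U_0],\qquad
 C_1\mathbb E[\eta_k-\tau]\geq\mathbb E[V_{\eta_k}-V_\tau].
\end{align}

In the first inequality, $\mathbb E[U_\tau-U_0]=H(S^k)-H(S^k|Y^\tau)$. By \eqref{sandwich}, the MAP estimate at time $\tau$ errs with probability at most $\frac1k+\epsilon$. Fano's inequality therefore gives
\begin{align}\label{first_part}
 C\,\mathbb E[\tau]\geq H(S^k)-\log2-(1+k\epsilon)\log q.
\end{align}

In the second inequality, $V_\tau\leq\log\frac{1}{P_e(\tau)}\leq\log\frac{k}{p_{\min}}$ by \eqref{sandwich}. Since $\sum_s\rho_s(t)^2\geq(1-P_e(t))^2\geq1-2P_e(t)$, we also have
\begin{align}
 \mathbb E\left[1-\rho_{S^k}(\eta_k)\right]=\mathbb E\left[1-\sum_s\rho_s(\eta_k)^2\right]\leq2\epsilon.
\end{align}
Thus $\epsilon>0$, and Jensen's inequality gives $\mathbb E[V_{\eta_k}]\geq\log\frac1{2\epsilon}$. Using $\mathbb E[\eta_k]\leq\frac kR$, we conclude that
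\begin{align}\label{second_part}
 \log\frac1\epsilon\leq C_1\left(\frac kR-\mathbb E[\tau]\right)+\log\frac{2k}{p_{\min}}.
\end{align}

If $\epsilon>\frac1k$, then $\log\frac1\epsilon<\log k$. If $\epsilon\leq\frac1k$, then \eqref{first_part} gives $\mathbb E[\tau]\geq\frac{kH}{C}-o(k)$, which we substitute into \eqref{second_part}. Neither bound depends on the code. Hence, for $R<\frac CH$,
\begin{align}\label{limsup}
 \limsup_{k\to\infty}\frac Rk\log\frac1{\epsilon^*(k,R)}\leq C_1\left(1-\frac HCR\right).
\end{align}

\section{Achievability proof of Theorem~\ref{thm_main}}\label{pf_achieve}
We analyze the code in Section~\ref{Sec_code}. We call $r\in(0,C)$ \emph{admissible} if $f=\infty$, or if $r<f\underline H$ for some $\underline H$ that satisfies $(\mathrm a)$. Under the hypotheses of Theorem~\ref{thm_main}, every $r\in(0,C)$ is admissible.

\subsection{Communication phase}
\begin{lemma}\label{lemma_comm}
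If $r$ is admissible, then
\begin{align}
 \mathbb P[T\geq t_k,\ \tilde S^k=S^k]\to1,\qquad
 \mathbb E[T]\leq k\left(\frac Hr+2\delta\right)+o(k).
\end{align}
\end{lemma}
\begin{proof}
The phase can go wrong in three ways. We bound the probability of each, recalling that $m$ and $J$ are bounded.

1) \emph{The buffer runs dry: $\ell_j<jb$ for some $1\leq j<m$.} If $f=\infty$, then $t_k=o(k)$, so $m=1$ for large $k$ and this event is empty. Let $f<\infty$. From $t_{N(t)}\leq t<t_{N(t)+1}$ we get $\frac{N(t)}{t}\to f$. Since $r<f\underline H$, for large $k$ we have $rt\leq N(t)\underline H$ for all $t\geq L$. For $j<m$ we have $jL<t_k$, and so $k_j=N(jL)$. By \eqref{params} and \eqref{lengths}, $\ell_j<jb$ then implies
\begin{align}
 \imath_{k_j}<jLr\leq k_j\underline H.
\end{align}
The event thus has probability at most $m\sup_{n\geq N(L)}\mathbb P[\imath_n<n\underline H]$, which tends to $0$ by $(\mathrm a)$.

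2) \emph{The description is too long: $\ell_m>Jb$.} By \eqref{params} and \eqref{lengths}, this implies $P_{S^k}(S^k)<q^{-2k}$. There are only $q^k$ sequences, so the probability is at most $q^{-k}$.

3) \emph{Some transmitted packet is decoded incorrectly.} The probability is at most $Je^{-aL}$.

Let $\mathcal G$ be the event that none of 1)--3) occurs. We have shown that $\mathbb P[\mathcal G]\to1$. On $\mathcal G$, the decoded packets are consecutive pieces of the description followed by zeros. By the prefix property,
\begin{align}
 \tilde S^k=S^k,\qquad T=L\left(1+\left\lceil\frac{\ell_m}{b}\right\rceil\right).
\end{align}
Moreover, $\ell_m\geq\ell_{m-1}\geq(m-1)b$ on $\mathcal G$, so $T\geq mL\geq t_k$. This proves the first claim. For the second, \eqref{lengths}, $\mathbb E[\imath_k]=H(S^k)$ and $T\leq(J+1)L$ give
\begin{align}
 \mathbb E[T]\leq2L+\frac Lb\left(\frac{H(S^k)}{\log2}+m\right)+(J+1)L\,\mathbb P[\mathcal G^c]
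 =k\left(\frac Hr+2\delta\right)+o(k).
\end{align}
\end{proof}

\subsection{Error probability and rate}
Given everything up to time $T$, the outputs in the confirmation phase are i.i.d.\ with law $P_{Y|X=x_{\mathrm A}}$ or $P_{Y|X=x_{\mathrm N}}$. If $x_{\mathrm A}$ is sent, the summands in \eqref{test} have mean $C_1$, so \eqref{test} holds with probability tending to $1$ by the law of large numbers. If $x_{\mathrm N}$ is sent, the exponential of the sum has mean $1$, so \eqref{test} holds with probability at most $e^{-\lambda k(C_1-\delta)}$ by Markov's inequality.

A decoding error requires either that \eqref{test} holds although $x_{\mathrm N}$ was sent, or that the retransmission is decoded incorrectly. Therefore
\begin{align}\label{ach_error}
 \mathbb P[\hat S^k\neq S^k]\leq e^{-\lambda k(C_1-\delta)}+e^{-\lambda kC_1}.
\end{align}
By Lemma~\ref{lemma_comm}, $x_{\mathrm A}$ is sent with probability tending to $1$, so the retransmission phase occurs with probability $o(1)$. It lasts at most $t_k+\lceil Ak\rceil=O(k)$ channel uses. Therefore
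\begin{align}\label{ach_time}
 \mathbb E[\eta_k]\leq k\left(\frac Hr+2\delta+\lambda\right)+o(k).
\end{align}

Given an admissible $r>HR$, take $\delta$ so small that $\lambda\triangleq\frac1R-\frac Hr-3\delta$ is positive. By \eqref{ach_time}, $\mathbb E[\eta_k]\leq\frac kR$ for all large $k$. So \eqref{ach_error} bounds $\epsilon^*(k,R)$, and letting $\delta\downarrow0$ after $k\to\infty$ yields
\begin{align}\label{liminf}
 \liminf_{k\to\infty}\frac Rk\log\frac1{\epsilon^*(k,R)}\geq C_1\left(1-\frac HrR\right).
\end{align}
As $r\uparrow C$, this bound meets \eqref{limsup}, which proves Theorem~\ref{thm_main}.\hfill$\square$

\section{Proof of Remark~\ref{rmk_slow}}\label{pf_slow}
Assumption $(\mathrm a)$ holds for every $\underline H\in(0,H)$, so every $r\in(0,\min\{C,fH\})$ is admissible. If the right side of \eqref{slow} is positive, its achievability follows from \eqref{liminf} as $r\uparrow\min\{C,fH\}$. If it is zero, achievability is trivial.

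Appendix~\ref{pf_converse} uses neither $(\mathrm a)$ nor $(\mathrm b)$. For the converse, by \eqref{first_part} and \eqref{second_part}, it is therefore enough to show that $\mathbb E[\tau]\geq\frac kf-o(k)$ uniformly over codes with $\epsilon\leq\frac1k$.

Fix $\gamma\in(0,1)$ and put $n\triangleq\lceil\gamma k\rceil$. Let $\check S^k$ be the MAP estimate at time $\min\{\tau,t_n-1\}$. The encoder has seen only a prefix of $S^n$ by then, so $\check S^k$ and $S^k$ are conditionally independent given $S^n$. Hence
\begin{align}\label{guess}
 \mathbb P[\check S^k=S^k]\leq\mathbb E\left[\max_sP_{S^k|S^n}(s|S^n)\right]
 \leq\left(\mathbb E\left[\sum_sP_{S^k|S^n}(s|S^n)^2\right]\right)^{1/2}
 =\left(\mathbb E\left[e^{-(\imath_k-\imath_n)}\right]\right)^{1/2}.
\end{align}
The right side does not depend on the code. It tends to $0$ by bounded convergence, because $\imath_k\geq\imath_n$ and $\frac{\imath_k-\imath_n}{k}\to(1-\gamma)H>0$ in probability.

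If $\tau<t_n$, then either $\check S^k=S^k$ or the MAP estimate at time $\tau$ is wrong. By \eqref{guess} and \eqref{sandwich}, $\mathbb P[\tau<t_n]\leq o(1)+\frac2k$. Thus
\begin{align}
 \mathbb E[\tau]\geq(1-o(1))\,t_n=\frac{\gamma k}{f}-o(k).
\end{align}
Letting $\gamma\uparrow1$ completes the proof.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{GK}
N.~Guo and V.~Kostina, ``Reliability function for streaming over a DMC with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023; arXiv:2202.05770.

\bibitem{Burnashev}
M.~V. Burnashev, ``Data transmission over a discrete channel with feedback. Random transmission time,'' \emph{Probl. Inf. Transm.}, vol.~12, no.~4, 1976.

\bibitem{YI}
H.~Yamamoto and K.~Itoh, ``Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~6, 1979.

\bibitem{LJ}
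A.~Lalitha and T.~Javidi, ``On error exponents of almost-fixed-length channel codes and hypothesis tests,'' arXiv:2012.00077, 2020.

\bibitem{YT}
R.~C. Yavas and V.~Y.~F. Tan, ``Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities,'' \emph{IEEE Trans. Inf. Theory}, 2025; arXiv:2401.16726.

\bibitem{NJW}
M.~Naghshvar, T.~Javidi, and M.~Wigger, ``Extrinsic Jensen--Shannon divergence: Applications to variable-length coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015; arXiv:1307.0067.

\bibitem{Berlin}
P.~Berlin, B.~Nakibo\u{g}lu, B.~Rimoldi, and E.~Telatar, ``A simple converse of Burnashev's reliability function,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009; arXiv:cs/0610145.

\bibitem{Yavas}
R.~C. Yavas, ``A tight second-order converse bound for variable-length feedback codes,'' arXiv:2609.11368, 2026.

\bibitem{TT}
L.~V. Truong and V.~Y.~F. Tan, ``The reliability function of variable-length lossy joint source-channel coding with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019; arXiv:1710.07419.

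\bibitem{Jelinek}
F.~Jelinek, ``Buffer overflow in variable length coding of fixed rate sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~3, 1968.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\end{thebibliography}

\end{document}
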